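\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[skip=0.5\baselineskip plus 2pt minus 1pt,indent=0pt]{parskip}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Fstar}{F^\star}

\title{A short proof of infinite stability for a single $3$-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Tur\'an problem has infinite stability number if its near-extremal hypergraphs cannot all be approximated by finitely many models. Li and Liu showed that this happens for an explicit $3$-graph with $28$ vertices, $90$ edges and Tur\'an density $2/9$. We give a short proof of their theorem. One observation about generalized triangles in a six-vertex template shows both that its blowups avoid the forbidden $3$-graph and that suitable blowups are far apart. The proof also shows that a subgraph with $13$ vertices and $12$ edges already has infinite stability number.
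\end{abstract}

\section{Introduction}

Tur\'an \cite{Turan} determined the largest graphs without a clique of given order, and the analogous question for triples has been studied ever since. A \emph{$3$-graph} $H$ is a set of triples, called edges, from a finite vertex set $V(H)$. For a $3$-graph $J$, the \emph{Tur\'an number} $\ex(n,J)$ is the largest size $|H|$ of an $n$-vertex $3$-graph $H$ that is \emph{$J$-free}, that is, has no subgraph isomorphic to $J$. The \emph{Tur\'an density} of $J$ is
\[
        \pi(J)=\lim_{n\to\infty}\ex(n,J)/\tbinom n3 .
\]

In a graph Tur\'an problem of positive density, all near-extremal graphs resemble one complete multipartite graph, by a theorem of Simonovits \cite{Simonovits}. For hypergraphs several models may be required. The following notion, due to Mubayi \cite{Mubayi} and Pikhurko \cite{Pikhurko}, counts them. For $3$-graphs $G$ and $H$ of the same order, let $\dist(G,H)$ be the least number of edge additions and deletions that make $G$ isomorphic to $H$.

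\begin{definition}[stability number]\label{def:stable}
A $3$-graph $J$ is \emph{$t$-stable} if there are $n$-vertex $3$-graphs $M_1(n),\dots,M_t(n)$, $n\in\mathbb N$, with the following property. Given $\delta>0$, there is $\epsilon>0$ such that, for all large $n$, every $J$-free $3$-graph $H$ with $n$ vertices and more than $(1-\epsilon)\ex(n,J)$ edges has $\dist(H,M_i(n))\le\delta n^3$ for some $i$. The \emph{stability number} $\xi(J)$ is the smallest such $t$, or $\infty$ if there is none.
\end{definition}

The same definition applies to forbidden families. Finite families with stability number two were found by Liu and Mubayi \cite{LiuMubayi}, with any prescribed finite value by Liu, Mubayi and Reiher \cite{LMR}, and with infinite value by Hou, Li, Liu, Mubayi and Zhang \cite{HLLMZ}. As noted in \cite{LiuMubayi}, the constructions of Kostochka \cite{Kostochka} give $\xi(K_4^3)=\infty$ if Tur\'an's conjecture $\pi(K_4^3)=5/9$ is true. An unconditional example with one forbidden $3$-graph was given by Li and Liu \cite{LiLiu}. It is the categorical product (see Section~\ref{sec:prelim}) of
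\[
        K_4^-:=\{abc,abd,acd\}
        \qquad\text{and}\qquad
        \Fstar:=\{123,124,345,156,257\}.
\]

\begin{theorem}[Li and Liu \cite{LiLiu}]\label{thm:main}
For $F:=K_4^-\times\Fstar$ we have $\pi(F)=\frac29$ and $\xi(F)=\infty$.
\end{theorem}

We give a shorter proof of this theorem. Our near-extremal examples are blowups of the same six-vertex template $R$ as in \cite{LiLiu}, which is a crossed blowup in the sense of \cite{HLLMZ}. The main new ingredient is Lemma~\ref{lem:key}, which says where the \emph{generalized triangle}
\[
        F_5:=\{123,124,345\}
\]
can lie in $R$. Its proof takes three lines, and it replaces two parts of the original argument.

The first part is the proof that blowups of $R$ are $F$-free, the longest step of \cite{LiLiu}. There it is done with two lemmas on zero-one matrices, a division into row and column types, and a coordinate computation over $\mathbb F_2$. Here it follows by applying Lemma~\ref{lem:key} to twelve edges of $F$, with no case analysis. (The argument of \cite{LiLiu} covers all cut templates of rank at most two. Theorem~\ref{thm:main} does not need that generality, and we do not reprove it.) The second part is the separation of the blowups in edit distance, obtained in \cite{LiLiu} by computing sums of squared codegrees. We vary different class sizes, and then Lemma~\ref{lem:key} shows that the number of generalized triangles is a single monomial in these sizes.

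For the upper bound on $\pi(F)$, a classical Lagrangian calculation takes the place of Zykov symmetrization and the Frankl--F\"uredi theorem \cite{FranklFuredi}. Consequently, the standard blowup theorem is the only result that we quote. The proof also gives a smaller example, recorded in Corollary~\ref{cor:small}.

\section{Preliminaries}\label{sec:prelim}

A \emph{homomorphism} from $J$ to $H$ is a map $V(J)\to V(H)$ that sends each edge onto an edge. The notation $J\to H$ means that there is one. If there is none, we write $J\nrightarrow H$ and call $H$ \emph{$J$-hom-free}. The \emph{link} of a vertex $v$ of $H$ is the graph $\{pq:vpq\in H\}$.

The \emph{categorical product} $G\times H$ has vertex set $V(G)\times V(H)$, and its edges are the triples that project onto an edge in each factor. The projections give
\begin{equation}\label{eq:proj}
        F\to K_4^-\qquad\text{and}\qquad F\to\Fstar .
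\end{equation}

A \emph{blowup} of $H$ has disjoint vertex classes $V_v$, $v\in V(H)$, and consists of all triples that meet each of $V_u,V_v,V_w$ for some $uvw\in H$. It maps homomorphically to $H$, so it is $J$-free whenever $J\nrightarrow H$. We use the blowup theorem in the following form; see Brown and Simonovits \cite{BrownSimonovits} or \cite[Section~2]{Keevash}.

\begin{theorem}\label{thm:blowup}
Let $J$ be a $3$-graph with at least one edge. The largest size of a $J$-hom-free $3$-graph on $n$ vertices is $(\pi(J)+o(1))\binom n3$.
\end{theorem}

For an $n$-vertex $3$-graph $H$, let $\rho(H)$ be the number of homomorphisms $F_5\to H$ divided by $n^5$. At most $3\cdot3!\cdot n^2$ maps $V(F_5)\to V(H)$ send some edge of $F_5$ onto a given triple. Hence any two $n$-vertex $3$-graphs $G$ and $H$ satisfy
\begin{equation}\label{eq:lip}
        |\rho(G)-\rho(H)|\le 18\dist(G,H)/n^3 .
\end{equation}

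\section{The Tur\'an density of \texorpdfstring{$F$}{F}}\label{sec:density}

This section proves the upper bound; the lower bound will come from the constructions in Section~\ref{sec:stability}. We combine the minimal-support argument of Frankl and R\"odl \cite{FranklRodl} with the calculation for Steiner systems from Sidorenko's proof \cite{Sidorenko} of Bollob\'as's theorem \cite{Bollobas} on cancellative triple systems. The way the two factors of $F$ enter is taken from \cite[Lemma~3.1]{LiLiu}.

\begin{lemma}\label{lem:upper}
If $H$ has $n$ vertices and $F\nrightarrow H$, then $|H|\le n^3/27$.
\end{lemma}

\begin{proof}
We may assume that $H$ has an edge. Let $\lambda$ be the maximum of $P(w):=\sum_{ijk\in H}w_iw_jw_k$ over nonnegative vertex weights with sum $1$. Uniform weights give $\lambda\ge|H|/n^3>0$. Choose a maximizer $w$ whose support $S$ is as small as possible, put $m:=|S|\ge3$, and let $T$ be the subgraph of $H$ induced by $S$.

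Write $P_i$ for the partial derivative $\partial P/\partial w_i$ at $w$. For distinct $i,j\in S$, moving weight $s$ from $j$ to $i$ changes $P$ by
\[
        s(P_i-P_j)-s^2\sum_{k:\,ijk\in T}w_k .
\]
Small $s$ of either sign is allowed, so $P_i=P_j$. Since $\sum_iw_iP_i=3\lambda$, we get $P_i=3\lambda$ for all $i\in S$. Moreover, the pair $ij$ lies in an edge of $T$, as otherwise $s=w_j$ would give a maximizer with smaller support.

Suppose that some pair lies in two edges $v_1v_2v_3$ and $v_1v_2v_4$ of $T$, and choose an edge $v_3v_4v_5\in T$. If $v_5\in\{v_1,v_2\}$, these three edges form a copy of $K_4^-$. If not, choose edges $v_1v_5v_6$ and $v_2v_5v_7$ of $T$; then $i\mapsto v_i$ is a homomorphism $\Fstar\to T$. Either way \eqref{eq:proj} gives $F\to H$, a contradiction.

Thus each pair in $S$ lies in exactly one edge of $T$, and so
\[
        3\lambda m=\sum_{i\in S}P_i=\sum_{\{j,k\}\in\binom S2}w_jw_k
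        =\frac12\Bigl(1-\sum_{j\in S}w_j^2\Bigr)\le\frac{m-1}{2m}.
\]
As $m\ge3$, this yields $\lambda\le(m-1)/(6m^2)\le1/27$.
\end{proof}

Lemma~\ref{lem:upper} and Theorem~\ref{thm:blowup} give the desired bound.

\begin{corollary}\label{cor:upper}
$\pi(F)\le\frac29$.
\end{corollary}

\section{Two cuts and stability}\label{sec:stability}

\subsection{The template}

The $3$-graph $R$ has two \emph{apexes} $x,y$ and four \emph{bottom vertices} $00,01,10,11$. Its edges are the triples $xuv$ where the bottom vertices $u,v$ differ in the first coordinate, and the triples $yuv$ where they differ in the second. Thus $R$ has eight edges, the two apexes play symmetric roles, and
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
    \item every edge contains exactly one apex;
    \item the link of each apex is a $4$-cycle, and so has no triangle.
\end{enumerate}

\begin{lemma}\label{lem:key}
If $uvp$, $uvq$ and $pqz$ are edges of $R$, then $z$ is an apex, and the other apex is $u$ or $v$.
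\end{lemma}

\begin{proof}
We use (R1) repeatedly. If $u$ and $v$ were both bottom vertices, then $p$ and $q$ would be two apexes in the edge $pqz$. So we may assume that $u$ is an apex. Then $p$ and $q$ are bottom vertices, and hence $z$ is an apex. Finally $z\ne u$, since otherwise $vp,vq,pq$ would form a triangle in the link of $u$.
\end{proof}

\subsection{A twelve-edge obstruction}

\begin{proposition}\label{prop:free}
$F\nrightarrow R$.
\end{proposition}

\begin{proof}
Suppose that there is a homomorphism $F\to R$, and denote the images of $(a,i),(b,i),(c,i),(d,i)$ by $a_i,b_i,c_i,d_i$. In each triple below, the letters form an edge of $K_4^-$ and the indices form an edge of $\Fstar$. So all twelve are edges of $R$:
\begin{equation}\label{eq:twelve}
\begin{array}{llll}
        a_1b_2c_3,\quad & a_1b_2d_4,\quad & c_3d_4a_5,\quad & b_2a_5c_7,\\[3pt]
        a_2d_1c_3, & a_2d_1b_4, & c_3b_4a_5, & d_1a_5c_6,\\[3pt]
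        b_2d_1a_3, & b_2d_1a_4, & a_3d_4b_5, & a_4c_3b_5.
\end{array}
\end{equation}
Apply Lemma~\ref{lem:key} to the first three edges of the first row. It shows that $a_5$ is an apex, say $a_5=x$, and that $y\in\{a_1,b_2\}$. The last edge of the row rules out $b_2=y$ by (R1), so $a_1=y$. The second row gives $a_2=y$ in the same way.

The first edges of these two rows now read $yc_3b_2$ and $yc_3d_1$; in particular, $c_3$ is a bottom vertex. Applied to these two edges and $b_2d_1a_3$, Lemma~\ref{lem:key} gives $a_3=x$. With $b_2d_1a_4$ instead, it gives $a_4=x$.

Hence $a_3=a_4=a_5=x$. The edges $c_3d_4a_5$, $a_3d_4b_5$ and $a_4c_3b_5$ now show that $c_3,d_4,b_5$ span a triangle in the link of $x$, contrary to (R2).
\end{proof}

\subsection{Blowups and infinite stability}

Fix $\alpha\in(0,1/6)$. Let $G_\alpha(n)$ be the $n$-vertex blowup of $R$ in which each bottom class has size $k:=\lfloor n/6\rfloor$, the class $V_x$ has size $\lfloor\alpha n\rfloor$, and $V_y$ contains the remaining $(1/3-\alpha)n+O(1)$ vertices.

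\begin{proposition}\label{prop:family}
The $3$-graph $G_\alpha(n)$ is $F$-free and has $(\frac29+o(1))\binom n3$ edges. Moreover, $\rho(G_\alpha(n))$ tends to a limit $f(\alpha)$ as $n\to\infty$, and $f$ is strictly increasing on $(0,1/6)$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:free} shows that $G_\alpha(n)$ is $F$-free. Its number of edges is $4k^2(n-4k)=n^3/27+O(n^2)$.

Let $C$ be the number of homomorphisms $F_5\to R$. The edges $\{x,00,10\}$, $\{x,00,11\}$ and $\{10,11,y\}$ show that $C>0$. By Lemma~\ref{lem:key} and (R1), each of these homomorphisms sends one vertex to $x$, one to $y$, and three to the bottom. It therefore has exactly $|V_x||V_y|k^3$ lifts to $G_\alpha(n)$, and
\[
        \rho(G_\alpha(n))=\frac{C\,|V_x||V_y|k^3}{n^5}
        \longrightarrow\frac C{216}\,\alpha\Bigl(\frac13-\alpha\Bigr)=:f(\alpha).
\]
This function is strictly increasing for $\alpha<1/6$.
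\end{proof}

We finish with the usual pigeonhole argument, as in \cite{LiLiu}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:upper} and Proposition~\ref{prop:family} give $\pi(F)=2/9$. Hence $|G_\alpha(n)|=(1-o(1))\ex(n,F)$ for each $\alpha$.

Assume that $F$ is $t$-stable, with models $M_1(n),\dots,M_t(n)$. Take distinct $\alpha_0,\dots,\alpha_t\in(0,1/6)$, and take $\delta>0$ such that any two of the numbers $f(\alpha_i)$ differ by more than $36\delta$. For large $n$, any two of the numbers $\rho(G_{\alpha_i}(n))$ also differ by more than $36\delta$. By \eqref{eq:lip}, no model is then within distance $\delta n^3$ of two of the $t+1$ hypergraphs $G_{\alpha_i}(n)$. But for large $n$, Definition~\ref{def:stable} puts each of them within this distance of one of the $t$ models. This contradiction shows that $\xi(F)=\infty$.
\end{proof}

Let $F_0$ be the subgraph of $F$ formed by the twelve triples in \eqref{eq:twelve}, where each symbol $r_i$ is now read as the vertex $(r,i)$ of $F$. It has $13$ vertices.

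\begin{corollary}\label{cor:small}
If $F_0\to J$ and $J\to F$, then $\pi(J)=\frac29$ and $\xi(J)=\infty$. In particular, this holds for $J=F_0$.
\end{corollary}

\begin{proof}
Since $J\to F$, every $J$-hom-free $3$-graph is $F$-hom-free. Hence $\pi(J)\le2/9$ by Lemma~\ref{lem:upper} and Theorem~\ref{thm:blowup}. The proof of Proposition~\ref{prop:free} shows that $F_0\nrightarrow R$, so $J\nrightarrow R$ and every $G_\alpha(n)$ is $J$-free. The proof of Theorem~\ref{thm:main} now applies with $J$ in place of $F$.
\end{proof}

\section*{Declaration on the use of AI}
This note was written by an AI system. None of its proofs relies on machine computation.

\end{document}
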